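\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\begin{document}

\title{The H\"ollig--Koch conjecture for space curves in even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of H\"ollig, Koch and Rababah predicts the order to which a generic curve in $\RR^d$ can be interpolated by real polynomial curves of degree $n$. For space curves, the predicted order is $\lceil 3n/2\rceil$, while the order known in all degrees is about $6n/5$. We prove the conjecture for space curves in every even degree. In odd degree, we obtain the predicted order minus one, for all curves with nonzero curvature and torsion. The interpolants are deformations of polynomial curves osculating the twisted cubic, which we construct from plane graphs by means of Belyi functions.
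\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polynomial of degree $n$ approximates a smooth function to order $n+1$. A polynomial \emph{curve} of degree $n$ can do better, because the parametrization of the curve to be approximated may be chosen freely. Geometric Hermite interpolation makes use of this freedom. The first result of this kind is due to de Boor, H\"ollig and Sabin \cite{BHS87}, who showed that plane cubics reach order six. The price for the higher order is that the interpolation conditions become nonlinear, so that one has to prove that they have a real solution.

\begin{defi}
A \emph{polynomial curve of degree $n$} is a map $p:\RR\to\RR^d$ whose coordinates are polynomials of degree at most $n$. It has \emph{contact of order $m$} with a smooth regular curve $\gamma$ at a point $o$ if
$$p(t)-\gamma(t)=O(t^m)$$
for some smooth regular parametrization of $\gamma$ with $\gamma(0)=o$.
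\end{defi}

Counting parameters leads to the following prediction.

\begin{conj}[H\"ollig--Koch \cite{HK96}, Rababah \cite{Rab95}]\label{conj-HK}
A generic smooth curve in $\RR^d$ can be interpolated by a polynomial curve of degree $n$ at
$$m=n+1+\left\lfloor\frac{n-1}{d-1}\right\rfloor$$
nearby points, counted with multiplicity, and the interpolant has approximation order $m$.
\end{conj}

Most of the work on this conjecture concerns plane curves. M{\o}rken and Scherer \cite{MS97} set up a general framework and treated quadratics and cubics. Jakli\v{c}, Kozak, Krajnc and \v{Z}agar \cite{JKKZ07} confirmed the planar case for $n\leqslant 5$. Brysiewicz \cite{Bry18} counted the complex curves with contact of order $2n$, and deduced from the parity of their number that a real one exists when $n$ is squarefree. The preprint \cite{Koz20} of Kozak addresses the planar case in all degrees, for data that are convex in a discrete sense.

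Less is known for space curves, where the predicted order is $\lceil 3n/2\rceil$. H\"ollig and Koch \cite{HK95} treated cubics. Rababah \cite{Rab95,Rab07} showed that the predicted order is reached on a particular set of curves of nonzero measure. For general space curves he obtained the order
$$n+1+\left\lfloor\frac{n+1}{5}\right\rfloor,$$
which is the predicted one for $n=4$ and is smaller for all $n\geqslant 5$.

In this paper we prove the conjecture for space curves in all even degrees. From now on, $d=3$, $n\geqslant 4$ and
$$m=\lfloor 3n/2\rfloor.$$

\begin{theo}\label{thm-main}
Let $\gamma$ be a smooth space curve with nonzero curvature and torsion at a point $o$.
\begin{enumerate}
\item Let $n$ be even. There is a nonzero polynomial $\Phi_n$, depending only on $n$, with the following property. If $\Phi_n$ does not vanish on the normal form of $\gamma$ at $o$ (Definition \ref{def-normal}), then a real polynomial curve of degree $n$ has contact of order $m=3n/2$ with $\gamma$ at $o$.
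\item Let $n$ be odd. Then a real polynomial curve of degree $n$ has contact of order $m=(3n-1)/2$ with $\gamma$ at $o$.
\end{enumerate}
In both cases, any $m$ points of $\gamma$ sufficiently close to $o$, counted with multiplicity, are interpolated by a real polynomial curve of degree $n$, with approximation order $m$.
\end{theo}

Part (1) is Conjecture \ref{conj-HK} for $d=3$ and $n$ even, and its order of contact is the best possible, see Remark \ref{rem-optimal}. Part (2) needs no genericity assumption, but its order is one less than the conjectured one. We make no claim on the conjecture itself in odd degree, nor for $d\geqslant 4$.

The proof is by degeneration. Under an affine rescaling, $\gamma$ tends to the twisted cubic $(X,X^2,X^3)$. For this curve, the classical syzygy between the covariants of a binary cubic turns the contact conditions into the condition that a polynomial $T^2-H^3$ has unusually small degree. Such pairs $(H,T)$ were studied by Davenport \cite{Dav65}. Their description by branched covers and plane graphs is due to Stothers \cite{Sto81} and Zannier \cite{Zan95}, see also \cite{PZ14}. A graph with a mirror symmetry gives a real solution, and we show that it deforms along with the twisted cubic.

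It remains to ensure that the polynomial curve is regular at the point of contact. This does not come for free, as multiple covers of parabolas satisfy the same equations. In odd degree, regularity follows from the choice of a sign. In even degree, we prove that a singular point can survive all deformations of the twisted cubic only if the graph has a rotational symmetry.

Section \ref{sec-osculants} sets up the equations and passes from contact to interpolation. Section \ref{sec-cubic} solves the equations for the twisted cubic, and Section \ref{sec-explicit} checks the construction in low degrees. Theorem \ref{thm-main} is proved in Section \ref{sec-odd} for odd $n$ and in Section \ref{sec-even} for even $n$.

\section{Space curves and their polynomial osculants}\label{sec-osculants}

We write $[t^k]\varphi$ for the coefficient of $t^k$ in $\varphi$. The symbol $O(t^k)$ refers to $t\to0$, and $O_\infty(t^k)$ refers to $t\to\infty$.

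\subsection{The contact equations}

\subsubsection{Normal forms.} Let $\gamma$ be an oriented curve with nonzero curvature and torsion at $o$. Take $o$ as the origin, and let $X$ be the orthogonal projection to the tangent line. There is a unique way of completing $X$ to a system of linear coordinates in which
$$\gamma=(X,f_2(X),f_3(X)),\qquad f_j(X)=X^j+O(X^4).$$

\begin{defi}\label{def-normal}
Let $\J$ be the affine space of pairs $F=(F_2,F_3)$ of real polynomials
$$F_j(X)=X^j+\sum_{k=4}^{m-1}F_{jk}X^k.$$
The \emph{normal form} of $\gamma$ at $o$ is the element $F\in\J$ with $f_j=F_j+O(X^m)$.
\end{defi}

The twisted cubic corresponds to $F^\circ=(X^2,X^3)$. For $F\in\J$, we define $F_h\in\J$ by
$$F_{h,j}(X)=h^{-j}F_j(hX).$$
The coordinates of $F_h$ are $h^{k-j}F_{jk}$, so that $F_h\to F^\circ$ as $h\to0$. We give $F_{jk}$ the weight $k-j>0$.

\subsubsection{Solutions.} Let $\X_n$ be the space of real polynomials $x=x_1t+\cdots+x_nt^n$. For $F\in\J$, consider the map
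$$E_F:\X_n\longrightarrow\RR^{2(m-n-1)},\qquad E_F(x)=\big([t^k]F_j(x(t))\big)_{j=2,3,\ n<k<m}.$$

\begin{defi}
A \emph{solution for $F$} is a zero $x$ of $E_F$. It is \emph{regular} if $x_1\neq0$, and \emph{nondegenerate} if the differential of $E_F$ at $x$ is surjective.
\end{defi}

Given a solution $x$, let $p_j$ be the part of degree at most $n$ of $F_j(x)$. We set
\begin{equation}\label{eq-error}
p=(x,p_2,p_3),\qquad e_j=F_j(x)-p_j=O(t^m).
\end{equation}
If $x$ is regular, then $p$ has contact of order $m$ with every curve of normal form $F$.

\begin{lem}\label{lem-deform}
Let $x^\circ$ be a nondegenerate solution for $F^\circ$. There is a real analytic map $F\mapsto x(F)$, defined near $F^\circ$, such that $x(F^\circ)=x^\circ$ and $x(F)$ is a nondegenerate solution for $F$. For any $F\in\J$ and all small $h\neq0$, the polynomial $h\,x(F_h)$ is a nondegenerate solution for $F$.
\end{lem}

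\begin{proof}
The first statement is the implicit function theorem. The second follows from $F_j(hx)=h^jF_{h,j}(x)$.
\end{proof}

\subsection{From contact to interpolation}

The next argument is standard, compare \cite{MS97,Rab07}.

\begin{prop}\label{prop-interp}
Assume that the normal form of $\gamma$ at $o$ has a regular nondegenerate solution. There are $\epsilon,C>0$ and an interval $I$ with the following property. For any $X_1,\dots,X_m\in(-\epsilon,\epsilon)$, not necessarily distinct, there is a real polynomial curve $(x,p_2,p_3)$ of degree $n$ such that $x'$ has no zero on $I$, $x(I)\supset(-\epsilon,\epsilon)$, and
$$|f_j(x(t))-p_j(t)|\leqslant C\prod_{i=1}^m|x(t)-X_i|\qquad(t\in I,\ j=2,3).$$
\end{prop}

\begin{proof}
Let $x^*$ be the given solution, and let $I$ be a small compact interval around $0$ on which its derivative has no zero. For $x$ near $x^*$ and $X_i$ near $0$, there is a unique $t_i\in I$ with $x(t_i)=X_i$, and it depends smoothly on $(x,X_i)$.

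Let $p_j$ be the Hermite interpolation polynomial of degree less than $m$ of $f_j\circ x$ at $t_1,\dots,t_m$. Its coefficients are smooth functions of $(x,X_1,\dots,X_m)$. When all $X_i$ vanish, the coefficients of degree greater than $n$ form the vector $E_F(x)$. By the implicit function theorem, for all small $X_i$ they vanish at some $x$ near $x^*$.

The difference $f_j\circ x-p_j$ is $\prod(t-t_i)$ times a divided difference of $f_j\circ x$, which is uniformly bounded. Since $|x'|$ is bounded below on $I$, the estimate follows.
\end{proof}

Thus the polynomial curve passes through the $m$ points in the correct order. If they lie on an arc of length $h$, the error along this arc is $O(h^m)$. To prove Theorem \ref{thm-main}, it is therefore enough to find regular nondegenerate solutions.

\section{Osculants of the twisted cubic}\label{sec-cubic}

To three polynomials $x,y,z$ in $t$ we attach
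\begin{equation}\label{eq-HT}
H=x^2-y,\qquad 2T=z-3xy+2x^3=z-x^3+3xH.
\end{equation}
The congruences $y\equiv x^2$ and $z\equiv x^3$ modulo $t^m$ hold if and only if $t^m$ divides $H$ and $T$. Moreover, we have Cayley's syzygy
\begin{equation}\label{eq-syzygy}
4(T^2-H^3)=z^2-6xyz+4y^3+4x^3z-3x^2y^2.
\end{equation}
Its right-hand side only has degree four in $x,y,z$. So $T^2/H^3$ should be very close to $1$ at $t=\infty$, and we start by constructing this rational function. We set
$$n'=2\lfloor n/2\rfloor,\qquad s=\lceil n/2\rceil,\qquad r=n'-s.$$
Then $r+2s=m$ and $3r+s=4n'-2n$.

\subsection{Plane graphs and Belyi functions}

We use the following form of Riemann's existence theorem, see \cite[Chapters 1 and 2]{LZ04}.

\begin{theo}\label{thm-dessin}
Let $\Gamma$ be a connected graph with at least one edge, embedded in the oriented sphere. There is a rational function $\beta$, unramified outside $\beta^{-1}\{0,1,\infty\}$, such that $\beta^{-1}([-\infty,0])$ is isomorphic to $\Gamma$ as an embedded graph, and:
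\begin{itemize}[label=-]
\item the poles are the vertices, and the order of a pole is the valency,
\item each edge contains one zero, which is double,
\item a face with $k$ sides contains one solution of $\beta=1$, of multiplicity $k$.
\end{itemize}
The automorphism group of the embedded graph is identified with the group of conformal maps $g$ of the sphere with $\beta\circ g=\beta$ and anticonformal maps $g$ with $\beta\circ g=\overline\beta$.
\end{theo}

A \emph{lollipop} is an edge with a loop attached at one end. Let $\Gamma_n$ consist of a central vertex carrying $r$ lollipops and $s$ loops, drawn so that each of the $r+s$ loops of the graph bounds a face with one side. We choose the cyclic order as follows, see Figure \ref{fig-graphs}.
\begin{itemize}[label=$\ast$]
\item If $n$ is even, then $r=s$. The lollipops are consecutive, and so are the loops.
\item If $n$ is odd, then $s=r+2$. We draw a line through the central vertex and put a loop symmetrically on one half of it. On the other half we put a lollipop if $r$ is odd, and a loop if $r$ is even. The remaining pieces are placed in symmetric pairs.
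\end{itemize}
In both cases $\Gamma_n$ has a mirror symmetry. It has one vertex of valency $m$, $r$ trivalent vertices and $2r+s$ edges. Its outer face has $3r+s$ sides.

\begin{figure}[ht]
\begin{center}
\begin{tabular}{c@{\qquad\qquad}c}
\begin{tikzpicture}[line width=0.8pt,baseline=0]
\foreach \a in {150,210}{\begin{scope}[rotate=\a]
\draw (0,0)--(1,0); \draw (1.25,0) circle (0.25); \fill (1,0) circle (1.8pt);
\end{scope}}
\foreach \a in {40,-40}{\begin{scope}[rotate=\a]
\draw (0,0)..controls (1.3,0.6) and (1.3,-0.6)..(0,0);
\end{scope}}
\fill (0,0) circle (2.4pt);
\end{tikzpicture}
&
\begin{tikzpicture}[line width=0.8pt,baseline=0]
\draw (0,0)--(-1,0); \draw (-1.25,0) circle (0.25); \fill (-1,0) circle (1.8pt);
\foreach \a in {0,90,-90}{\begin{scope}[rotate=\a]
\draw (0,0)..controls (1.3,0.6) and (1.3,-0.6)..(0,0);
\end{scope}}
\fill (0,0) circle (2.4pt);
\end{tikzpicture}
\\
$\Gamma_4$ & $\Gamma_5$
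\end{tabular}
\caption{\label{fig-graphs}The graphs in degrees $4$ and $5$.}
\end{center}
\end{figure}

\begin{lem}\label{lem-belyi}
There are real monic polynomials $Q$ and $P$, of degrees $r$ and $2r+s$, and a real number $b\neq0$, such that $tPQ$ is squarefree and
$$\beta=\frac{P^2}{t^mQ^3}=1+b\,t^{-(3r+s)}+O_\infty\big(t^{-(3r+s)-1}\big).$$
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $n$ is even, then $Q\notin\RR[t^a]$ for every $a\geqslant2$,
\item if $n$ is odd, then $b<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{thm-dessin} to $\Gamma_n$. Put the central vertex at $t=0$, and the solution of $\beta=1$ in the outer face at $t=\infty$. The mirror symmetry is an anticonformal involution fixing $0$ and $\infty$. After a rotation it is $t\mapsto\overline t$. Then $\beta$ is real and has the stated form.

For (i), we have $n=2r$ and $m=3r$. If $Q\in\RR[t^a]$, then $a$ divides $r$, and $(t^mQ^3)^{1/2}$ is a Laurent series in $t^{-a}$. It differs from $P$ by $O_\infty(t^{-r})$, so $P\in\RR[t^a]$. Hence $\beta$ is invariant under a rotation of order $a$. But $\Gamma_n$ has no rotational symmetry about its central vertex.

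For (ii), consider a loop placed on the axis of symmetry. The reflection reverses it. So the zero of $\beta$ on this loop is real, and the real axis crosses the loop there. Follow the real axis from this point into the outer face. Then $\beta$ starts increasing from $0$. As long as $0<\beta<1$, we stay in the face and meet no critical point. So $\beta$ increases until it reaches $1$, which happens at $t=\infty$. Since $3r+s$ is even, $b<0$.
\end{proof}

\subsection{From the Belyi function to a polynomial curve}

Let $H=t^mQ$ and $T=t^mP$. They are monic of degrees $2n'$ and $3n'$, and $\beta=T^2/H^3$. Let
$$\xi=\sqrt H=t^{n'}+\cdots\in\RR((t^{-1})),$$
and let $\xi_+$ be the sum of its terms of positive degree. We define
\begin{equation}\label{eq-x}
\boxed{\ x^\circ=\begin{cases}\xi_+&\text{if $n$ is even,}\\ \xi_+-\eta t,\ \text{ where }3\eta^2+b=0,&\text{if $n$ is odd.}\end{cases}\ }
\end{equation}
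By Lemma \ref{lem-belyi}(ii), both choices of $\eta$ are real and nonzero.

\begin{prop}\label{prop-cubic}
The polynomial $x^\circ$ is a nondegenerate solution for $F^\circ$. Its errors \eqref{eq-error} are $e_2=H$ and $e_3=3x^\circ H-2T$.
\end{prop}

\begin{proof}
We write $x=x^\circ$.

\textbf{Step 1, $x$ is a solution.} Define polynomials $y$ and $z$ by \eqref{eq-HT}, and let $R=\xi-x$. Then
$$y=-2xR-R^2,\qquad z=R^2(x+2\xi)+2(T-\xi^3).$$
Since $T=\xi^3\sqrt\beta$, we have $2(T-\xi^3)=bt^{2s}+O_\infty(t^{2s-1})$.

If $n$ is even, then $R=O_\infty(1)$ and $2s=n$, so $y$ and $z$ have degree at most $n$. If $n$ is odd, then $R=\eta t+O_\infty(1)$ and $2s=n+1$. So $y$ has degree exactly $n$, and
$$z=(3\eta^2+b)t^{n+1}+O_\infty(t^n)$$
has degree at most $n$. In both cases $x^2-y=H$ and $x^3-z=3xH-2T$ are divisible by $t^m$.

\textbf{Step 2, $x$ is nondegenerate.} We restrict $E_{F^\circ}$ to $\X_{n'}$. Its target has dimension $2(m-n-1)=n'-2$. The kernel of its differential at $x$ contains $x$ and $tx'$, and it suffices to show that they span it.

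Let $\dot x$ be in the kernel. There are $\dot y,\dot z$ of degree at most $n$ with $\dot y\equiv2x\dot x$ and $\dot z\equiv3x^2\dot x$ modulo $t^m$. The induced variations of $H$ and $T$ are $\dot H=t^m\dot Q$ and $\dot T=t^m\dot P$, for polynomials with $\deg\dot Q\leqslant\deg Q$ and $\deg\dot P\leqslant\deg P$.

By \eqref{eq-syzygy}, both $T^2-H^3$ and its variation have degree at most $2n'+2n$. As $\beta-1=(T^2-H^3)/H^3$, we get
$$\frac{2Q\dot P-3P\dot Q}{PQ}=\frac{\dot\beta}{\beta}=O_\infty\big(t^{-(4n'-2n)}\big).$$
Since $\deg PQ=3r+s=4n'-2n$, the polynomial $2Q\dot P-3P\dot Q$ is constant.

For $\dot x=tx'$, this constant is $-mP(0)Q(0)\neq0$. Subtracting a multiple of $tx'$, we may therefore assume that it is zero. As $P$ and $Q$ are coprime, $(\dot Q,\dot P)$ is then a constant multiple of $(2Q,3P)$, which is the variation induced by $\dot x=x$. So we may assume $\dot H=\dot T=0$. By \eqref{eq-HT}, this means
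$$\dot y=2x\dot x,\qquad\dot z=3y\dot x.$$
Either $x$ or $y$ has degree exactly $n$. Hence $\dot x$ is constant, and so $\dot x=0$.
\end{proof}

\section{Explicit computations}\label{sec-explicit}

In low degrees the construction can be checked directly against the contact equations. These examples are not used in the proofs.

\begin{expl}\label{ex-4}
For $n=4$ we have $m=6$. Up to rescaling $t$,
$$Q=t^2-2t+3,\qquad P=t^6-3t^5+6t^4-4t^3+\tfrac32t^2+\tfrac32t+1.$$
We obtain
$$x^\circ=t+t^2-t^3+t^4,\qquad y=t^2+2t^3-t^4,\qquad z=t^3+3t^4.$$
The coefficient of $t^5$ is $2-2=0$ in $(x^\circ)^2$ and $3-3=0$ in $(x^\circ)^3$, as required.
\end{expl}

\begin{expl}
For $n=5$ we have $m=7$. We can take $Q=t-4$. Then
$$\xi=t^4\sqrt{1-4/t},\qquad\xi_+=t^4-2t^3-2t^2-4t,\qquad b=-56.$$
For $x=t^4-2t^3-2t^2+x_1t$, a direct computation gives $[t^6]x^2=0$ and $[t^6]x^3=3x_1^2+24x_1-8$. The roots $x_1=-4\pm\sqrt{56/3}$ agree with \eqref{eq-x}.
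\end{expl}

\begin{expl}\label{ex-cover}
Let $n=2\ell$, and let lollipops and loops alternate around the central vertex. The same construction then gives $x=t^\ell+t^{2\ell}$, up to rescaling. This is a solution for every $F\in\J$, but it is not regular: the polynomial curve is an $\ell$-fold cover of a parabola. So the cyclic order in $\Gamma_n$ matters.
\end{expl}

\section{Regular solutions in odd degree}\label{sec-odd}

\begin{proof}[Proof of Theorem \ref{thm-main} for odd $n$]
The two choices of $\eta$ in \eqref{eq-x} give different values of $x^\circ_1$. We choose one with $x_1^\circ\neq0$. By Proposition \ref{prop-cubic} and Lemma \ref{lem-deform}, for any $F\in\J$ and small $h\neq0$, the polynomial $h\,x(F_h)$ is a nondegenerate solution for $F$. It is regular since $x_1(F_h)\to x_1^\circ$. We conclude by Proposition \ref{prop-interp}.
\end{proof}

\section{Regular solutions in even degree}\label{sec-even}

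In this section, $n=2\ell$ and $m=3\ell$ with $\ell\geqslant2$, so that $\deg Q=\ell$. Let $x(F)$ be the family of solutions given by Lemma \ref{lem-deform} and Proposition \ref{prop-cubic}. Let $a$ be the smallest index such that the function $x_a(F)$ is not identically zero. Our goal is to show that $a=1$.

\begin{lem}\label{lem-a}
We have $a<\ell$.
\end{lem}

\begin{proof}
Otherwise $x^\circ=O(t^\ell)$, so that $y=(x^\circ_\ell)^2t^{2\ell}$. If $x^\circ_\ell=0$, then $H=(x^\circ)^2$, which is impossible since $Q$ has simple nonzero roots. If $x^\circ_\ell\neq0$, then $(x^\circ)^2=y+O(t^{3\ell})$ forces $x^\circ=x^\circ_\ell t^\ell+t^{2\ell}$. Then $Q\in\RR[t^\ell]$, contrary to Lemma \ref{lem-belyi}(i).
\end{proof}

\subsection{Two identities along the family}

From now on, $x$, $p$ and $e_j$ are evaluated at $F_h$. They are polynomials in $t$ with coefficients in $\RR[\J][[h]]$. Let $\KK$ be the field of rational functions on $\J$, and let $\ord$ be the $h$-adic valuation on $\KK((h))$. The series $x_a$ is nonzero, and we set
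$$w=\ord x_a\geqslant0,\qquad\kappa=\frac{1+w}{a},\qquad\vartheta=t\partial_t.$$
We also set
$$\delta x=(1+h\partial_h-\kappa\vartheta)x,\qquad\delta e_j=(j+h\partial_h-\kappa\vartheta)e_j,$$
and for $\varphi,\psi$ among $x,e_2,e_3$ we write
$$\{\varphi,\psi\}=\vartheta\varphi\cdot\delta\psi-\delta\varphi\cdot\vartheta\psi.$$
Note that $\{x,e_j\}=O(t^{m+a})$ and $\{e_2,e_3\}=O(t^{2m})$.

\begin{lem}\label{lem-identities}
We have the following.
\begin{enumerate}[label=(\roman*)]
\item For $j=2,3$, all $K\geqslant0$ and all $0<\rho<a$,
$$[t^{2m+\rho}]\big(x^K\{x,e_j\}\big)=0.$$
\item There are a derivation $D$ of $\RR[\J]$ and elements $M_{jk}\in\RR[\J][h]$ such that, with $\tilde e_j=hDe_j+M_{j2}e_2+M_{j3}e_3$, the polynomial
$$(1+hDx)\{e_2,e_3\}-\tilde e_2\{x,e_3\}+\tilde e_3\{x,e_2\}$$
has degree at most $2m$ in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements express that a $3\times3$ determinant of polynomials of degree at most $n$ has degree at most $3n=2m$. For a vector $v=(v_1,v_2,v_3)$ of polynomials, let
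$$\hat v=\big(v_1,\ F_{h,2}'(x)v_1-v_2,\ F_{h,3}'(x)v_1-v_3\big).$$
The map $v\mapsto\hat v$ has determinant $1$. By \eqref{eq-error}, it sends $\vartheta p$ to $(\vartheta x,\vartheta e_2,\vartheta e_3)$. Since $h\partial_hF_{h,j}=XF_{h,j}'-jF_{h,j}$, it sends
$$(h\partial_h-\kappa\vartheta)p+(x,2p_2,3p_3)$$
to $(\delta x,\delta e_2,\delta e_3)$. Hence, for every $v$ with entries of degree at most $n$,
\begin{equation}\label{eq-det}
\deg\big(\hat v_1\{e_2,e_3\}-\hat v_2\{x,e_3\}+\hat v_3\{x,e_2\}\big)\leqslant2m.
\end{equation}

For (i), fix $i\in\{2,3\}$, and let $\mathbf b_i$ be the $i$-th basis vector. We claim that for every polynomial $\varphi(X)$ there is such a $v$ with
$$\hat v=-\varphi(x)\mathbf b_i+\big(O(t^a),O(t^m),O(t^m)\big).$$
By linearity, it is enough to check the following cases.
\begin{itemize}[label=-]
\item For $\varphi=X^K$ with $K\geqslant m$, take $v=0$.
\item For $\varphi=X^K$ with $4\leqslant K<m$, take the derivative $\partial p(F)/\partial F_{iK}$, evaluated at $F_h$. Here we use that $x(F)=O(t^a)$ and $e_j(F)=O(t^m)$ for all $F$ near $F^\circ$.
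\item For $\varphi=1,X,F_{h,2},F_{h,3}$, take $v=\mathbf b_i,\ x\mathbf b_i,\ p_2\mathbf b_i,\ p_3\mathbf b_i$ respectively.
\end{itemize}
For $\varphi=X^K$ and $\{i,j\}=\{2,3\}$, the polynomial in \eqref{eq-det} is then $\pm x^K\{x,e_j\}+O(t^{2m+a})$. This proves (i).

For (ii), we move the point of contact along the curve. For $F\in\J$, write
$$F_2'=2X+4F_{24}F_3+G_2,\qquad F_3'=3F_2+4F_{34}F_3+G_3.$$
Then $G_j=\sum_{k=4}^{m-1}G_{jk}X^k$, where $G_{jk}\in\RR[\J]$ has weight $k-j+1$. The derivation $D=\sum G_{jk}\,\partial/\partial F_{jk}$ raises weights by one. So applying $D$ and then evaluating at $F_h$ is the same as evaluating at $F_h$ and then applying $hD$.

Before evaluating at $F_h$, take
$$v=Dp+\big(1,\ 2x+4F_{24}p_3,\ 3p_2+4F_{34}p_3\big).$$
From $Dp_j=F_j'(x)Dx+G_j(x)-De_j$, we get
$$\hat v=\big(1+Dx,\ De_2+4F_{24}e_3,\ De_3+3e_2+4F_{34}e_3\big).$$
Evaluating at $F_h$ and using \eqref{eq-det} proves (ii).
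\end{proof}

\subsection{The first term that breaks the symmetry}

In this subsection we assume $a\geqslant2$. The identities of Lemma \ref{lem-identities} hold for the multiple covers of Example \ref{ex-cover}, where all exponents of $t$ are multiples of $a$. For our family, some exponent is not a multiple of $a$. We now single out the dominant one.

By Proposition \ref{prop-cubic}, the coefficient $g_j=[t^m]e_j$ has valuation $0$. We write
$$x=x_at^aU,\qquad e_j=g_jt^mV_j,$$
where $U,V_2,V_3\in\KK((h))[t]$ have constant term $1$. For $i\geqslant1$, let $\nu(i)\in\mathbb Z\cup\{\infty\}$ be the smallest valuation of the coefficients of $t^i$ in $U,V_2,V_3$. We have three facts:
\begin{itemize}[label=-]
\item $\nu(i)\geqslant-w$ for all $i$.
\item If $\nu(i)<0$, then $i\leqslant n-a$, since only $U$ can have coefficients of negative valuation.
\item There is $c_0\leqslant\ell$ with $a\nmid c_0$ and $\nu(c_0)\leqslant0$. Indeed $V_2=Q/Q(0)$ at $h=0$, and Lemma \ref{lem-belyi}(i) applies.
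\end{itemize}
Let $\sigma$ be the smallest number with $\sigma\geqslant w/a$ and $\nu(i)+i\sigma\geqslant0$ for all $i$. Among the indices not divisible by $a$, let $c$ be the smallest one that minimizes $\nu(i)+i\sigma$. We set
$$\nu=\nu(c),\qquad N=m\kappa,\qquad B_j=N-j,\qquad\Theta=c\kappa-\nu.$$

\begin{defi}
A polynomial $\varphi=\sum\varphi_it^i\in\KK((h))[t]$ is \emph{tame} if
\begin{enumerate}[label=(\roman*)]
\item $\ord\varphi_i+i\sigma\geqslant0$ for all $i$,
\item $\ord\varphi_i+i\sigma>\nu+c\sigma$ for all $i<c$ not divisible by $a$,
\item $\ord\varphi_c\geqslant\nu$.
\end{enumerate}
Its \emph{symbol} is $[h^0]\varphi_0+\varepsilon\,[h^\nu]\varphi_c\in\KK[\varepsilon]/(\varepsilon^2)$.
\end{defi}

If a sum of two indices is not divisible by $a$, then one of them is not. It follows that the tame polynomials form a ring and that the symbol is a ring homomorphism. This ring contains $\KK[[h]]$ and is stable under $\vartheta$, $h\partial_h$ and $D$. On symbols, $\vartheta$ and $h\partial_h$ kill the constant term and multiply the coefficient of $\varepsilon$ by $c$ and $\nu$ respectively.

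The monomial $x_at^a$ is tame with symbol $0$. By the choice of $c$, the polynomials $U$ and $V_j$ are tame, with symbols
\begin{equation}\label{eq-uv}
1+u\varepsilon\quad\text{and}\quad1+v_j\varepsilon,\qquad\text{where }(u,v_2,v_3)\neq(0,0,0).
\end{equation}
Using $h\partial_hx_a/x_a=w+O(h)$, $h\partial_hg_j/g_j=O(h)$ and $a\kappa=1+w$, we obtain the following symbols:
\begin{equation}\label{eq-symbols}
\begin{aligned}
\frac{\vartheta x}{x_at^a}&\mapsto a+(a+c)u\varepsilon,&\qquad
\frac{\delta x}{x_at^a}&\mapsto-\Theta u\varepsilon,\\
\frac{\vartheta e_j}{g_jt^m}&\mapsto m+(m+c)v_j\varepsilon,&
\frac{\delta e_j}{g_jt^m}&\mapsto-B_j-(B_j+\Theta)v_j\varepsilon.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-bounds}
The integer $a$ divides $m$. Moreover,
$$N\geqslant4,\qquad c+a\leqslant n,\qquad-B_3<\Theta\leqslant\tfrac23N-1.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem-a}, $N\geqslant m/a>3$, so $B_j>0$. By \eqref{eq-symbols}, the symbol of $\{x,e_j\}/(x_ag_jt^{m+a})$ has constant term $-aB_j\neq0$. So $x^K\{x,e_j\}$ vanishes to order exactly $m+a(K+1)$ at $t=0$. By Lemma \ref{lem-identities}(i), no multiple of $a$ lies strictly between $m$ and $m+a$. Hence $a$ divides $m$, and $N\geqslant m/a\geqslant4$.

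Next we show that $c+a\leqslant n$ and $\nu\leqslant\ell w/a$. Both are clear if $\nu<0$, so let $\nu\geqslant0$. Suppose that $\sigma>w/a$. Then $\nu(i)+i\sigma=0$ for some $i$, and $\nu(i)\geqslant-w$ gives $i<a$. By the choice of $c$ we get $\nu+c\sigma=0$, contradicting $\nu\geqslant0$. So $\sigma=w/a$. From
$$\nu+c\sigma\leqslant\nu(c_0)+c_0\sigma\leqslant c_0\sigma$$
we obtain $\nu\leqslant\ell w/a$. If $c>c_0$, both inequalities are equalities, and $c_0$ is a smaller minimizer. So $c\leqslant\ell$, and $c+a\leqslant n$ by Lemma \ref{lem-a}.

Finally,
$$\Theta\geqslant-\nu\geqslant-\frac{\ell w}{a}>-\Big(\frac{mw}{a}+\frac ma-3\Big)=-B_3,$$
and $\Theta\leqslant c\kappa+w=(c+a)\kappa-1\leqslant n\kappa-1=\frac23N-1$.
\end{proof}

\subsection{Proof of the conjecture in even degree}

\begin{theo}\label{thm-regular}
The function $x_1(F)$ is not identically zero.
\end{theo}

\begin{proof}
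Assume that $a\geqslant2$. We derive three linear equations for $(u,v_2,v_3)$ and show that they contradict \eqref{eq-uv}. Let $\rho\in\{1,\dots,a-1\}$ be the remainder of $c$ modulo $a$, and set
\begin{gather*}
S_j=B_j+\Theta,\qquad A_j=(m+\rho)B_j-m\Theta,\\
C_2=(m+c)B_3-mS_2,\qquad C_3=(m+c)B_2-mS_3.
\end{gather*}
By Lemma \ref{lem-bounds}, $S_j>0$.

\textbf{Step 1, the first identity.} By Lemma \ref{lem-bounds}, there is an integer $K\geqslant0$ with $a(K+1)+c=m+\rho$. Lemma \ref{lem-identities}(i) says that the coefficient of $t^c$ in
$$U^K\,\frac{\{x,e_j\}}{x_ag_jt^{m+a}}$$
is zero. By \eqref{eq-symbols}, the symbol of this polynomial is
$$(1+Ku\varepsilon)\Big(-aB_j-\big(aS_jv_j+((a+c)B_j-m\Theta)u\big)\varepsilon\Big).$$
Its coefficient of $\varepsilon$ must vanish, which gives
\begin{equation}\label{eq-first}
aS_jv_j+A_ju=0\qquad(j=2,3).
\end{equation}

\textbf{Step 2, the second identity.} Divide the polynomial of Lemma \ref{lem-identities}(ii) by $g_2g_3t^{2m}$. The result does not depend on $t$. The polynomials $\tilde e_j/t^m$ are tame. The polynomials $hDx$ and $\{x,e_j\}/t^m$ are products of $x_at^a$ with a tame polynomial, so they have symbol $0$. Hence the symbol of $\{e_2,e_3\}/(g_2g_3t^{2m})$ has no term in $\varepsilon$. By \eqref{eq-symbols}, this reads
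\begin{equation}\label{eq-second}
C_2v_2=C_3v_3.
\end{equation}

\textbf{Step 3, the determinant.} If $u=0$, then $v_2=v_3=0$ by \eqref{eq-first}. So $u\neq0$, and \eqref{eq-first} and \eqref{eq-second} imply that
$$\Delta=A_3S_2C_3-A_2S_3C_2$$
is zero. Expanding with $B_2-B_3=1$, we find
$$\boxed{\ \Delta=(2m+c)(m+\rho)B_2B_3-m(c-\rho)\,\Theta\,(B_2+B_3+\Theta).\ }$$
We have $c\geqslant\rho$ and $B_2+B_3+\Theta>0$. So $\Delta>0$ if $\Theta\leqslant0$. If $\Theta>0$, we use $2m+c\geqslant4c$ and $\Theta\leqslant\frac23N-1$ from Lemma \ref{lem-bounds}:
$$\frac{\Delta}{mc}\geqslant4(N-2)(N-3)-\Big(\frac{2N}3-1\Big)\Big(\frac{8N}3-6\Big)=\frac{20(N-3)^2-18}{9}.$$
This is positive since $N\geqslant4$. In both cases $\Delta\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for even $n$]
By Theorem \ref{thm-regular},
$$x_1(F_h)=\Phi_n(F)\,h^w+O(h^{w+1})$$
for a nonzero polynomial $\Phi_n\in\RR[\J]$. Let $F$ be the normal form of $\gamma$ at $o$, and assume $\Phi_n(F)\neq0$. For small $h\neq0$, the nondegenerate solution $h\,x(F_h)$ of Lemma \ref{lem-deform} is then regular. We conclude by Proposition \ref{prop-interp}.
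\end{proof}

\begin{rem}\label{rem-optimal}
For even $n$, a generic space curve has contact of order $3n/2+1$ with no polynomial curve of degree $n$ at a given point. Indeed, in fixed coordinates, the polynomial curves with $p(0)=o$ and $x'(0)=1$ depend on $3n-1$ parameters, while such a contact prescribes $2m=3n$ Taylor coefficients.
\end{rem}

\begin{rem}
If $x_1^\circ\neq0$, then $\Phi_n$ is constant and no genericity assumption is needed. This is the case for $n=4$ by Example \ref{ex-4}. We do not know whether it is the case for all even $n$.
\end{rem}

\subsection{Approximation by splines}

We end with the consequence for piecewise polynomial curves. Here $n\geqslant4$ has either parity.

\begin{coro}
Let $\gamma$ be a compact smooth space curve with nowhere vanishing curvature and torsion. If $n$ is even, assume also that $\Phi_n$ does not vanish along $\gamma$. Then there are continuous curves made of $k$ polynomial arcs of degree $n$ whose Hausdorff distance to $\gamma$ is $O\big(k^{-\lfloor3n/2\rfloor}\big)$ as $k\to\infty$.
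\end{coro}

\begin{proof}
Cover $\gamma$ by finitely many of the neighbourhoods given by Proposition \ref{prop-interp}, and cut it into $k$ arcs of equal length. For large $k$, each arc lies in one of these neighbourhoods. Interpolate it at $m$ points that include its two endpoints.
\end{proof}

\end{document}
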